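\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Trial}{\textsc{Trial}}

\title{Optimal Black-box Quantum Acceleration\\of Las Vegas Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Las Vegas algorithm $\cA$ whose runs may succeed, fail or never stop. Let $S(s)$ be the probability that a run reaches step $s$, and $G(t)$ the probability that it succeeds within $t$ steps. By the theory of Luby, Sinclair and Zuckerman, the best classical restart strategy takes expected time $\inf_t \sum_{s\le t}S(s)/G(t)$, and not knowing the distribution costs a logarithmic factor. We prove the quantum counterparts of both statements. For \emph{every} distribution, the optimal expected number of steps of $\cA$ used by a black-box quantum strategy is, up to absolute constants,
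\[
\lambda^\star=\inf_{t\ge1}\ \sum_{s\le t}\sqrt{S(s)/G(t)}\,.
\]
When the distribution is unknown, the optimal cost is $\Theta(\lambda^\star\log\lambda^\star)$ if cutoffs are classical, and $\Theta(\lambda^\star\sqrt{\log\lambda^\star})$ if different steps of $\cA$ can be applied in superposition. The main tool is a form of nested amplitude amplification whose overhead does not grow with the number of levels. It gives a variable-time amplitude amplification that uses every stage an optimal number of times simultaneously, improving on the $\ell_{2/3}$ bound of Low and Su. It also solves search with unknown checking times $t_1\ge\dots\ge t_n$ at cost $O(\sum_i t_i/\sqrt i)$, which is optimal for every list of times.
\end{abstract}

\section{Introduction}

Restarts are the basic way of accelerating a randomized algorithm without looking inside it. Luby, Sinclair and Zuckerman \cite{LSZ93} found the optimal expected time $\ell^\star$ for each running time distribution, and showed that a universal strategy achieves $O(\ell^\star\log\ell^\star)$ and no better. Zamir \cite{Zam23} and Scaman \cite{Sca23} then refined the logarithmic factor. Behind these works lies one question: how much can be gained from black-box access alone? We answer it when the black box is run on a quantum computer.

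Amplitude amplification \cite{BHMT02} with cutoff $t$ costs $O(t/\sqrt{G(t)})$. This charges $t$ steps to every run, which is wasteful when most runs fail early, as in any search with pruning. Ambainis introduced variable-time search \cite{Amb10} and variable-time amplitude amplification \cite{Amb12} to exploit early failures, and their logarithmic overheads have been reduced several times \cite{CGJ19,AKV23,LS24}. The strongest bound of this kind is due to Low and Su \cite{LS24}. If $c_v$ is the cost of stage $v$ multiplied by the ratio of the amplitude entering it to the final amplitude, they obtain $(\sum_v c_v^{2/3})^{3/2}$, given estimates of these amplitudes. They also show that their scheme captures all nested amplitude amplifications with constant loss and no overshoot. Simultaneously optimal query counts are known for problems with two oracles \cite{KLL15,GJL26}.

For search among $n$ items with unknown checking times, let $V=\sum_i t_i^2$. Ambainis, Kokainis and Vihrovs \cite{AKV23} proved the bounds $O(\sqrt V\log n)$ and $\Omega(\sqrt{V\log V})$. Vihrovs \cite{Vih25}, building on Jeffery \cite{Jef22}, closed this worst-case gap in a stronger model, where different steps can be applied in superposition. In that model, and when $S$ is known, the sum $\sum_s\sqrt{S(s)}$ also arises by optimizing the free weights in Jeffery's algorithm.

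In this work, we show that this sum can be reached with classical cutoffs and without knowing $S$, and that it cannot be beaten for any distribution. Let $\lambda(t)=\sum_{s\le t}\sqrt{S(s)/G(t)}$ and $\lambda^\star=\inf_t\lambda(t)$. Our results are the following.
\begin{enumerate}
\item \textbf{Nested amplification:} Any number of nested tests can be amplified so that each is used an optimal number of times, up to an absolute constant (Section~\ref{sec:nested}). This replaces $(\sum_v c_v^{2/3})^{3/2}$ by $\sum_v c_v$.
\item \textbf{Optimal cost for every distribution:} For each cutoff $\tau\le\infty$, one strategy has expected cost $O(\lambda(\tau))$ on all algorithms (Section~\ref{sec:fixed}). Every strategy has cost $\Omega(\lambda^\star)$, even if it knows the distribution and superposes steps (Section~\ref{sec:lbknown}).
\item \textbf{Price of universality:} The best universal strategies have cost $\Theta(\lambda^\star\log\lambda^\star)$ with classical cutoffs and $\Theta(\lambda^\star\sqrt{\log\lambda^\star})$ with superposed steps (Sections~\ref{sec:universal} and~\ref{sec:lbuniversal}).
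\end{enumerate}
As in \cite{LSZ93,AKV23}, cost is the number of steps of $\cA$. We do not bound the gates or the memory used by operations that do not involve $\cA$.

\paragraph{Notations}
All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute, and we do not optimize them. We write $\log$ for the binary logarithm. A unit vector is prepared \emph{with error} $\varepsilon$ if the output is within Euclidean distance $\varepsilon$ of it.

\section{Quantum restart strategies: setup and notations}\label{sec:setup}

A Las Vegas algorithm $\cA$ draws a seed $\omega$ from a distribution $\nu$ on a countable set, and is deterministic afterwards. Its configurations are $z_1=\omega$ and $z_{s+1}=\pi_s(z_s)$. Its \emph{status} after step $s$ (running, succeeded or failed) is a fixed function of $(s,z_{s+1})$, and the run stops as soon as it succeeds or fails. Every successful run gives a correct answer. The maps $\pi_s$ form the black box, and the remaining data are public.

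Let $T\in\{1,2,\dots,\infty\}$ be the length of a run, and $p$ the joint distribution of $T$ and the final status. We assume that success has positive probability, and set
\[
S(s)=\Prob(T\ge s),\qquad G(t)=\Prob(\text{success},\,T\le t),\qquad \Lambda(t)=\sum_{s=1}^t\sqrt{S(s)}\,,
\]
\begin{equation}
\lambda_p(t)=\frac{\Lambda(t)}{\sqrt{G(t)}}\,,\qquad \lambda_p^\star=\inf_{t\ge1}\lambda_p(t)\,.
\end{equation}
Note that $\lambda_p(\infty)=\lim_t\lambda_p(t)\ge\lambda^\star_p\ge1$.

A strategy can make \emph{ordinary runs} of $\cA$, on seeds and with cutoffs of its choice, and pays for the steps executed. It ends when an ordinary run succeeds, so it never errs. It can also perform, for free, any quantum operation or measurement that does not depend on the black box. We consider two kinds of quantum access.
\begin{itemize}
\item A \emph{quantum restart strategy} makes \emph{calls}. A call with cutoff $t$ costs $t$ and maps $\ket{\omega,w}$ to $\ket{\omega,w\oplus\mathrm{status}_t(\omega)}$. The cutoff is classical and may depend on earlier measurements. This is the adaptive variant of the model of \cite{AKV23}.
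\item A \emph{superposed strategy} makes \emph{step queries} $\ket{s,z,w}\mapsto\ket{s,z,w\oplus\pi_s(z)}$ at unit cost. The index $s$ may be in superposition, as in \cite{Jef22,Vih25}.
\end{itemize}
A call with cutoff $t$ can be simulated by $2t$ step queries, so the second model is the stronger one.

Classically, a run with cutoff $t$ has expected cost $\sum_{s\le t}S(s)$ and succeeds with probability $G(t)$. The optimal expected time is the infimum of their ratio; the argument of \cite{LSZ93} is unaffected by failures. When $\cA$ never fails, this is $\Theta(\inf_q Q_p(q)/q)$, where $Q_p(q)=\min\{t:\Prob(T\le t)\ge q\}$ is the $q$-quantile \cite{Sca23}. Our quantity then has a similar form.

\begin{lemma}
If $\cA$ never fails, then $\frac12\inf_{q\in(0,1]}Q_p(q)/\sqrt q\ \le\ \lambda^\star_p\ \le\ \inf_{q\in(0,1]}Q_p(q)/\sqrt q$.
\end{lemma}
\begin{proof}
The upper bound follows from $\Lambda(t)\le t$. Let $t'=Q_p(1/2)$, so that $S(s)\ge1/2$ for $s\le t'$. If $t\le t'$ and $G(t)>0$, then $\lambda_p(t)\ge t/\sqrt{2G(t)}$ and $t\ge Q_p(G(t))$. If $t>t'$, then $\lambda_p(t)\ge t'/\sqrt2=\frac12Q_p(1/2)/\sqrt{1/2}$.
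\end{proof}

In this special case, amplitude amplification with the right cutoff already costs $O(\lambda^\star_p)$. The difficulty comes from failures spread over many time scales.

\section{Nested amplification through reservoirs of coherent states}\label{sec:nested}

Fix a Hilbert space $\cH$ and a unit vector $\psi\in\cH$. An \emph{input of depth} $L$ is a chain $\Pi$ of orthogonal projectors
\begin{equation}\label{eq:chain}
I=\Pi_0\ge\Pi_1\ge\dots\ge\Pi_L\qquad\text{with}\qquad \|\Pi_j\psi\|\le2^{-j}\ \text{ for all } j\,.
\end{equation}
A \emph{query} to level $j$ is a controlled application of $R_j=2\Pi_j-I$. A \emph{circuit} is a fixed sequence of queries and of unitaries that do not depend on $\Pi$. We identify a space with its image under a fixed isometric embedding into the workspace. For $x\in\cH$, the \emph{coherent state} of $x$ is the unit vector
\[
\coh(x)=e^{-\|x\|^2/2}\bigoplus_{r\ge0}\frac{x^{\otimes r}}{\sqrt{r!}}\,,\qquad\text{for which}\qquad
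\langle\coh(x),\coh(x')\rangle=e^{\langle x,x'\rangle-\|x\|^2/2-\|x'\|^2/2}\,.
\]
It holds a Poisson number of copies of $x/\|x\|$, with mean $\|x\|^2$.

\begin{theorem}\label{th:nested}
There is an absolute constant $C$ such that, for all $L\ge0$ and $\varepsilon\in(0,1]$, some circuit prepares $\coh(2^L\Pi_L\psi)$ with error $\varepsilon$ on every input of depth $L$, and makes at most $C\varepsilon^{-2}\,2^{L-j}$ queries to level $j$, simultaneously for all $1\le j\le L$.
\end{theorem}

The proof follows the Gram matrix of the states over all inputs, as in \cite{BSS03}. We move this matrix along a segment with the help of a small catalyst, an idea of Belovs and Yolcu \cite{BY23}, and we query different levels at different rates, as in \cite{BJY24}. On their own, these ideas need a separate piece of catalyst for each level, and so lose a factor that grows with $L$.

The new ingredient is a \emph{reservoir} of coherent states for each level far from $L$. Reservoirs are cheap to prepare, since the cost of a level decreases geometrically with its distance from $L$. They are returned intact, and their presence makes the pieces of catalyst summable.

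\subsection{Kernels and reservoirs}

For families of vectors $v=(v^\Pi)$ and $w=(w^\Pi)$ indexed by the inputs, define the kernels
\[
[v](\Pi,\Pi')=\langle v^\Pi,v^{\Pi'}\rangle\,,\qquad
[v,w](\Pi,\Pi')=\langle v^\Pi,w^{\Pi'}\rangle+\langle w^\Pi,v^{\Pi'}\rangle\,.
\]
We write $\sK\preceq\sK'$ if $\sK'-\sK$ is positive semidefinite. Every positive semidefinite kernel has the form $[v]$. Products and exponentials of kernels are entrywise. Since $[v][w]=[v\otimes w]$, multiplication by a positive semidefinite kernel preserves $\preceq$. By the Cauchy--Schwarz inequality, for $\eta>0$ and real $\alpha_i$,
\begin{equation}\label{eq:cs}
\pm[v,w]\preceq\eta[v]+\eta^{-1}[w]\,,\qquad
\Big[\sum_i\alpha_iv_i\Big]\preceq\Big(\sum_i|\alpha_i|\Big)\sum_i|\alpha_i|\,[v_i]\,.
\end{equation}

\begin{lemma}[adapted from \cite{BSS03,BY23}]\label{lem:query}
Let $v$ be a family in $\cH\otimes\cH'$ with $[v]\preceq\sK$. One query to level $j$ suffices to transform any family with kernel $\sK$ into any family with kernel $\sK-[v]+[(R_j\otimes I)v]$.
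\end{lemma}
\begin{proof}
Two families with the same kernel are related by an isometry between their closed spans. It does not depend on the input, and it extends to a unitary on a larger workspace. Choose $u$ with $[u]=\sK-[v]$. Map the first family to $u\oplus v$, query the second summand, and map $u\oplus(R_j\otimes I)v$ to the second family.
\end{proof}

The next lemma describes what $n$ copies of $\coh(x)$ provide. Up to small errors, they can lend a copy of $x$, and they can absorb a cross term between $x$ and a nearly orthogonal vector.

\begin{lemma}\label{lem:reservoir}
Let $n\ge1$ be an integer, and let $x,y$ be families in $\cH$ such that $\|x\|,\|y\|\le1$ and $|\langle x,y\rangle|^2\le1/n$ on every input. Let $\Gamma=[\coh(x)]^n$. There is a kernel $\sN\succeq0$, with diagonal at most $4/\sqrt n$, such that
\[
[x]\,\Gamma\preceq\Gamma+\sN\qquad\text{and}\qquad\pm[y,x]\,\Gamma\preceq\sN\,.
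\]
\end{lemma}
\begin{proof}
We have $\Gamma=[c]$ for $c=\coh(\sqrt n\,x)$. Write $\Gamma=\sum_r\Gamma_r$, where $\Gamma_r$ is the kernel of the component of $c$ in $\cH^{\otimes r}$. Then $[x]\Gamma_r=\frac{r+1}n\Gamma_{r+1}$, and so
\[
[x]\,\Gamma=\sum_r\frac rn\,\Gamma_r\preceq\Gamma+\sN_1\,,\qquad\text{where}\quad\sN_1=\sum_{r>n}\Big(\frac rn-1\Big)\Gamma_r\,.
\]
The diagonal of $\sN_1$ is $\E(X/n-1)_+$ for a Poisson variable $X$ of mean at most $n$. This is at most $\sqrt{\operatorname{Var}X}/n\le1/\sqrt n$.

Next, define
\[
h=\frac{e^{-n\|x\|^2/2}}{\sqrt n}\ \frac{d}{du}\bigg|_{u=0}\ \bigoplus_{r\ge0}\frac{(\sqrt n\,x+uy)^{\otimes r}}{\sqrt{r!}}\,.
\]
Differentiating the identity $\sum_r\langle a^{\otimes r},b^{\otimes r}\rangle/r!=e^{\langle a,b\rangle}$ in one argument, and then in both, gives
\[
\langle h^\Pi,c^{\Pi'}\rangle=\langle y^\Pi,x^{\Pi'}\rangle\,\Gamma(\Pi,\Pi')\,,\qquad
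\|h\|^2=\frac{\|y\|^2}n+|\langle x,y\rangle|^2\le\frac2n\,.
\]
Hence $\pm[y,x]\Gamma=\pm[h,c]\preceq\sN_2$, where $\sN_2=\sqrt n\,[h]+\Gamma/\sqrt n$ has diagonal at most $3/\sqrt n$. Take $\sN=\sN_1+\sN_2$.
\end{proof}

\subsection{Construction of the circuit}

\begin{proof}[Proof of Theorem~\ref{th:nested}]
Fix an integer $g\ge4$ with $128\sum_{r\ge g}r^{16}2^{-r}\le1/2$, and let $C=200(2g+5)$. We use induction on $L$. For $L=0$ the target does not depend on the input. For $L\ge1$, set
\[
x_j=2^j\Pi_j\psi\,,\qquad y=x_L\,,\qquad d_j=2x_{j-1}-x_j=2^j(\Pi_{j-1}-\Pi_j)\psi\,.
\]
Then $\|x_j\|\le1$, $R_jy=y$ and $R_jd_j=-d_j$. Let
\[
\Delta(\Pi,\Pi')=\langle y^\Pi,y^{\Pi'}\rangle-\tfrac12\|y^\Pi\|^2-\tfrac12\|y^{\Pi'}\|^2\,,
\]
so that $[\coh(y)]=e^\Delta$. Since $\sum_j2^{L-j}d_j=2^L\psi-y$ and $\langle y,2^L\psi\rangle=\|y\|^2$, we have
\begin{equation}\label{eq:telescope}
-\frac12\sum_{j=1}^L2^{L-j}\,[y,d_j]=\Delta\,.
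\end{equation}

\emph{Step 1: the reservoirs.}
Let $J=\{j:1\le j\le L-g\}$ and $n_j=(L-j)^4$. Define
\[
a=\bigotimes_{j\in J}\coh(x_j)^{\otimes n_j}\,,\qquad\Gamma=[a]\,,\qquad\sM=\Gamma\int_0^1e^{u\Delta}\,du\,.
\]
As $e^{u\Delta}=[\coh(\sqrt u\,y)]$, the kernel $\sM$ is positive semidefinite with unit diagonal. Moreover, $\Delta\sM=\Gamma e^\Delta-\Gamma$.

For $j\in J$ we have $|\langle x_j,y\rangle|^2=4^{j-L}\|y\|^4\le1/n_j$, because $4^r\ge r^4$ for $r\ge4$. Apply Lemma~\ref{lem:reservoir} to $x_j$, $y$ and $n_j$, and multiply by the other factors of $\sM$. We obtain $\sN_j\succeq0$, with diagonal at most $4(L-j)^{-2}$, such that
\begin{equation}\label{eq:level}
[x_j]\,\sM\preceq\sM+\sN_j\qquad\text{and}\qquad\pm[y,x_j]\,\sM\preceq\sN_j\,.
\end{equation}
There are at most $g+1$ other indices $j\in\{0,\dots,L\}$. For these, \eqref{eq:level} holds with $\sN_j=([x_j]+[y])\sM$, whose diagonal is at most $2$. Thus $\sF=\sM+\sum_{j=0}^L\sN_j$ has diagonal at most $2g+5$, \emph{whatever the value of $L$}, and
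\begin{equation}\label{eq:floor}
[x_j]\,\sM\preceq\sF\ \text{ for all }j\,,\qquad
\sum_{j=0}^L\rho_j\,[y,x_j]\,\sM\preceq\sF\ \text{ for all }\rho\in[-1,1]^{L+1}\,.
\end{equation}

\emph{Step 2: the schedule.}
Let $D=\lceil96(2g+5)\varepsilon^{-2}\rceil$ and $D_j=2^{L-j}D$. Choose a family $c$ with $[c]=\sM$, and let $v_j=(y+d_j)\otimes c/(2\sqrt D)$. As $y+d_j=x_L+2x_{j-1}-x_j$, inequalities \eqref{eq:cs} and \eqref{eq:floor} give the first of the relations
\begin{equation}\label{eq:step}
[v_j]\preceq\frac4D\,\sF\,,\qquad[(R_j\otimes I)v_j]-[v_j]=-\frac1{2D}\,[y,d_j]\,\sM\,.
\end{equation}
The second holds because $R_j(y+d_j)=y-d_j$.

For each level $j$ and each $1\le i\le D_j$, schedule a query to level $j$ at time $i/D_j$. Make the queries in order of time, breaking ties arbitrarily. We claim that, once $k_j$ queries have been made to each level $j$, the circuit can hold a family with kernel
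\[
\sK_k=\Gamma+\frac6D\,\sF-\frac1{2D}\sum_{j=1}^Lk_j\,[y,d_j]\,\sM\,,
\]
provided that it starts from a family with kernel $\sK_0$.

Just before a query scheduled at time $\theta$, we have $k_j=\theta D_j+\rho_j$ with $|\rho_j|\le1$ for all $j$. By \eqref{eq:telescope},
\[
\sK_k=(1-\theta)\,\Gamma+\theta\,\Gamma e^\Delta+\frac6D\,\sF-\frac1{2D}\sum_{j=1}^L\rho_j\,[y,d_j]\,\sM\,.
\]
The first two terms are positive semidefinite. The vector $\sum_j\rho_jd_j$ is a combination of $x_0,\dots,x_L$ with coefficients in $[-3,3]$, so \eqref{eq:floor} gives $\sK_k\succeq(6-\frac32)\sF/D$. By \eqref{eq:step}, $\sK_k\succeq[v_j]$ for every $j$. Lemma~\ref{lem:query} therefore implements the next query, which proves the claim.

The final kernel is $\Gamma e^\Delta+6\sF/D$. Choosing $f$ with $[f]=6\sF/D$, we have a circuit that maps
\[
\big(a\otimes\coh(0)\big)\oplus f\quad\longmapsto\quad\big(a\otimes\coh(y)\big)\oplus f\,.
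\]
Since $\|f\|\le\varepsilon/4$, running it without $f$ causes an error of at most $\varepsilon/2$.

\emph{Step 3: the cost of the reservoirs.}
Using the induction hypothesis, prepare each factor $\coh(x_j)$ of $a$ with error $\varepsilon_j=\varepsilon/(8(L-j)^6)$. Run the circuit of Step~2, and then undo these preparations. The total error is at most $\varepsilon/2+2\sum_{j\in J}n_j\varepsilon_j\le\varepsilon$. The number of queries to level $i$ is at most
\[
D_i+2\sum_{j\in J}n_j\,C\varepsilon_j^{-2}\,2^{j-i}
\ \le\ 2^{L-i}\Big(D+128\,C\varepsilon^{-2}\sum_{r\ge g}r^{16}2^{-r}\Big)
\ \le\ C\varepsilon^{-2}\,2^{L-i}\,.\qedhere
\]
\end{proof}

\subsection{Variable-time amplitude amplification}

Theorem~\ref{th:nested} also applies when the black box is itself quantum. Consider unitary stages $U_1,\dots,U_n$ applied to $\psi$ in a finite-dimensional space. Let $F_s$ project onto the states flagged as failed after stage $s$. Failure is permanent: $U_{s+1}$ maps the range of $F_s$ into that of $F_{s+1}$. Let $\phi_s=(I-F_s)U_s\cdots U_1\psi$.

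\begin{corollary}\label{cor:vtaa}
Suppose that we know numbers $1=b_0\ge\dots\ge b_n>0$ with $\|\phi_s\|\le b_s$ for all $s$ and $\|\phi_n\|\ge b_n/2$. Then $\phi_n/\|\phi_n\|$ can be prepared exactly, with constant probability and a flag that indicates success, using each $U_s$ and its inverse $O(b_{s-1}/b_n)$ times.
\end{corollary}
\begin{proof}
Let $L=\lfloor\log(1/b_n)\rfloor$. If $L=0$, one run suffices. Otherwise let $t_j=\min\{t:b_t\le2^{-j}\}$ for $1\le j<L$, and $t_L=n$. The projectors $\Pi_j=(U_{t_j}\cdots U_1)^\dagger(I-F_{t_j})U_{t_j}\cdots U_1$ satisfy \eqref{eq:chain}, and $y=2^L\Pi_L\psi$ has norm in $[1/4,1]$. Apply Theorem~\ref{th:nested} with $\varepsilon=1/10$. A query to level $j<L$ uses $U_s$ only if $2^{-j}<b_{s-1}$. So $U_s$ is used $O(1+2^Lb_{s-1})=O(b_{s-1}/b_n)$ times.

It remains to make the output exact. Its component $z(\Pi)$ in $\cH^{\otimes1}$ is within $1/10$ of $e^{-\|y\|^2/2}y$. Put a control register in the Haar superposition over unitaries $V$ that fix $\psi$. Run the circuit on $V\Pi V^\dagger$, project onto $\cH^{\otimes1}$, apply $V^\dagger$, and project the control onto its initial state. This needs no further queries and yields $\bar z=\int V^\dagger z(V\Pi V^\dagger)\,dV$, which is also within $1/10$ of $e^{-\|y\|^2/2}y$.

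By invariance of the Haar measure, $\bar z$ is fixed by every unitary that fixes $\psi$ and commutes with all $\Pi_j$. One such unitary is the reflection that negates $\operatorname{range}(\Pi_L)\cap y^\perp$. Hence $\Pi_L\bar z$ is a multiple of $y$, and its norm is at least $\frac14e^{-1/32}-\frac1{10}>\frac18$. Finally, apply $U_n\cdots U_1$ and measure $F_n$.
\end{proof}

One circuit thus serves every assignment of costs to the stages. We will see after Theorem~\ref{th:lower} that each of these counts has optimal order.

\section{A strategy for fixed cutoffs}\label{sec:fixed}

We return to Las Vegas algorithms. Let $\psi=\sum_\omega\sqrt{\nu(\omega)}\ket\omega$. Let $A_t$ be the set of seeds that have not failed within $t$ steps, and $\Pi(t)$ the projector onto their span. The reflection $2\Pi(t)-I$ takes two calls with cutoff $t$.

To apply Theorem~\ref{th:nested}, we need times $t_1\le t_2\le\cdots$ with $\nu(A_{t_j})\le4^{-j}$. Algorithm~\ref{alg:trial} learns them one at a time: it samples a population of survivors and waits until most of them have failed. This use of a population is in the spirit of \cite{AV94}. The sample size decreases as the cost approaches the budget $B$, so learning adds no logarithmic factor.

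\begin{algorithm}[t]
\caption{$\Trial(\tau,B)$}\label{alg:trial}
\begin{algorithmic}
\REQUIRE budget $B\ge1$ and cutoff $\tau$; a run still going after $\tau$ steps is declared failed at time $\tau$
\STATE $j\gets0$, \ $t_0\gets0$, \ $W\gets1$
\WHILE{$W\le B$}
\STATE $r\gets1+\lfloor\log(B/W)\rfloor$, \ $m\gets400r^2$
\STATE Prepare $m$ copies of $\coh(2^j\Pi(t_j)\psi)$, each with error $1/(20r^2m)$, by applying Theorem~\ref{th:nested} to $\Pi(t_1),\dots,\Pi(t_j)$
\STATE Measure them to obtain a list of seeds, and keep at most $2m$ of these
\STATE For the powers of two $t$ with $\max\{1,t_j\}\le t\le W$, in increasing order, run all listed seeds with cutoff $t$, until a run succeeds or at most $m/8$ are still running
\IF{a run succeeded}
\STATE \textbf{return} its output
\ELSIF{some cutoff $t$ left at most $m/8$ seeds running}
\STATE $t_{j+1}\gets t$, \ $j\gets j+1$, \ $W\gets2W+t$ \hfill(the round \emph{advances})
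\ELSE
\STATE $W\gets2W$
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trial}
$\Trial(\tau,B)$ always costs $O(B)$. If $B\ge32\lambda_p(\tau)$, it succeeds with probability at least $3/4$.
\end{lemma}
\begin{proof}
\emph{Cost.} The updates preserve the inequality $\sum_{i\le j}2^{j-i}t_i\le W$. By Theorem~\ref{th:nested}, the preparations in a round cost $O(r^{10}W)$, and its ordinary runs cost at most $4mW$. We have $W\le2^{1-r}B$. Different rounds have different values of $r$, because $W$ at least doubles. The total cost is thus $O(B\sum_rr^{10}2^{-r})=O(B)$.

\emph{Good rounds.} Replace $\cA$ by its truncation at $\tau$. It succeeds with probability $q=G(\tau)$ and satisfies $\sum_s\sqrt{S(s)}=\Lambda(\tau)$. Let $Q_j$ be the number of $s\ge1$ with $S(s)>4^{-j-2}$. Then $\Prob(T>Q_j)\le4^{-j-2}$ and
\begin{equation}\label{eq:quantiles}
\sum_{j\ge0}2^{-j}Q_j=\sum_{s\ge1}\ \sum_{j\ge0:\ 2^{-j}<4\sqrt{S(s)}}2^{-j}\le8\Lambda(\tau)\,.
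\end{equation}

Consider a round at whose start $\nu(A_{t_i})\le4^{-i}$ for all $i\le j$; we call this the invariant. Let $\mathcal T=\{t\ge t_j:\nu(A_t)>4^{-j-1}\}$. The round is \emph{good} if the measured list has the following properties:
\begin{enumerate}
\item[(a)] it has at most $2m$ seeds;
\item[(b)] at most $m/8$ of them have $T>Q_j$;
\item[(c)] if $\mathcal T\neq\emptyset$, more than $m/8$ of them lie in $\bigcap_{t\in\mathcal T}A_t$.
\end{enumerate}
With exact coherent states, the list would be a Poisson process with intensity $m4^j\nu$ restricted to $A_{t_j}$. The three counts would have means at most $m$, at most $m/16$, and at least $m/4$. For the last, note that the sets $A_t$ decrease with $t$. By Chebyshev's inequality, and adding the preparation errors, the round is bad with conditional probability at most
\[
\frac{1+16+16}{m}+\frac1{20r^2}\le\frac{0.14}{r^2}\,.
\]
If a good round advances, then $t_{j+1}\notin\mathcal T$ by (c), so the invariant is preserved. Since $\sum_r0.14/r^2<1/4$, all rounds are good with probability at least $3/4$.

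\emph{Good rounds force a success.} Suppose that all rounds are good and that no run succeeds. Every $A_t$ contains the successful seeds. By the invariant, every level $j$ that is reached therefore satisfies $2^j\le1/\sqrt q$.

Let $\bar Q_j<2Q_j$ be the least power of two that is at least $Q_j$. This sequence is nondecreasing. By (b) and induction on $j$, a round at level $j$ advances whenever $W\ge\bar Q_j$, and every advance has $t_{j+1}\le\bar Q_j$. We claim that every value of $W$ at level $j$ is at most
\[
W_j=2\sum_{i\le j}2^{j-i}\bar Q_i\,.
\]
This holds initially. A round that does not advance leaves $W<2\bar Q_j\le W_j$. A round that advances leaves $W\le2W_j+\bar Q_j\le W_{j+1}$. This proves the claim.

By \eqref{eq:quantiles}, $W_j\le32\cdot2^j\Lambda(\tau)\le32\lambda_p(\tau)\le B$. So $W$ never exceeds $B$, although it at least doubles in every round. This is a contradiction.
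\end{proof}

\begin{theorem}\label{th:fixed}
For each $\tau\in\{1,2,\dots,\infty\}$, there is a quantum restart strategy whose expected cost is $O(\lambda_p(\tau))$ for every distribution $p$. In particular, expected cost $O(\lambda_p^\star)$ is achievable when $p$ is known.
\end{theorem}
\begin{proof}
Run $\Trial(\tau,B)$ for $B=1,2,4,\dots$ Let $B_0$ be the first budget that is at least $32\lambda_p(\tau)$. By Lemma~\ref{lem:trial}, the budget $2^iB_0$ is reached with probability at most $4^{-i}$. The expected cost is $O(B_0+\sum_i2^{-i}B_0)=O(B_0)$.
\end{proof}

For example, let $S(s)=s^{-2}$ for $s\le n$, and let exactly those runs that reach step $n$ succeed, at that step. The classical optimum is $\Theta(n^2)$ and $\lambda^\star_p=\Theta(n\log n)$. The bound of \cite{LS24} with dyadic stages is $\Theta(n\log^{3/2}n)$. The choice $\tau=\infty$ needs no information at all, and gives the following.

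\begin{corollary}\label{cor:search}
Consider $n$ items with checking times $t_1\ge\dots\ge t_n$, presented in an unknown order, of which $k\ge1$ are marked. A quantum restart strategy that knows only $n$ finds a marked item at expected cost
\[
O\bigg(\frac1{\sqrt k}\sum_{i=1}^n\frac{t_i}{\sqrt i}\bigg)\,.
\]
\end{corollary}
\begin{proof}
Let $\cA$ check a uniformly random item, and let $n_s=|\{i:t_i\ge s\}|$. Then $\sqrt k\,\lambda_p(\infty)=\sum_s\sqrt{n_s}=\sum_it_i(\sqrt i-\sqrt{i-1})$. This lies between $\frac12\sum_it_i/\sqrt i$ and $\sum_it_i/\sqrt i$.
\end{proof}

By the Cauchy--Schwarz inequality, $\sum_it_i/\sqrt i\le\sqrt{V(1+\ln n)}$, where $V=\sum_it_i^2$. So classical cutoffs, chosen adaptively, suffice to meet the worst-case lower bound of \cite{AKV23}.

\section{Universal strategies}\label{sec:universal}

The only information about $p$ needed to reach $O(\lambda^\star_p)$ is a good cutoff. As in \cite{LSZ93}, we can give all dyadic cutoffs the same budget. A superposed strategy can do better, by searching among them.

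\begin{theorem}\label{th:universal}
There are a quantum restart strategy and a superposed strategy whose expected costs are, for every distribution $p$,
\[
O\big(\lambda_p^\star\log(2\lambda_p^\star)\big)\qquad\text{and}\qquad O\Big(\lambda_p^\star\sqrt{\log(2\lambda_p^\star)}\Big)\,,\qquad\text{respectively.}
\]
\end{theorem}
\begin{proof}
As $S$ is nonincreasing, $\Lambda(2t)\le2\Lambda(t)$. So some power of two $\tau$ has $\lambda_p(\tau)\le4\lambda^\star_p$. A trial uses no cutoff above $B$, and hence $\Trial(\tau,B)$ coincides with $\Trial(\infty,B)$ when $\tau>B$. Thus, if $B=2^b\ge128\lambda^\star_p$, one of the $b+2$ trials with $\tau\in\{1,2,4,\dots,B,\infty\}$ succeeds with probability at least $3/4$.

Both strategies work in phases $b=0,1,2,\dots$ The first runs all $b+2$ trials, at cost $O((b+2)2^b)$. For the second, consider a trial whose cutoff is uniform among these $b+2$ values. After deferring its measurements, it is a unitary with $O(2^b)$ step queries. When $2^b\ge128\lambda_p^\star$, it finds a successful seed with probability at least $3/(4(b+2))$. Amplitude amplification raises any success probability that is at least a known $\delta$ to $3/4$, with $O(\delta^{-1/2})$ uses of the unitary and its inverse \cite{BHMT02}. We then make an ordinary run, with cutoff $2^b$, on the seed found. This phase costs $O(\sqrt{b+2}\,2^b)$.

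In both cases, the $i$-th phase after the first one with $2^b\ge128\lambda^\star_p$ is reached with probability at most $4^{-i}$. Summing the costs gives the result.
\end{proof}

\section{Matching lower bounds}\label{sec:lower}

Our hard instances for superposed strategies are \emph{permutation machines}. Fix finite sets $V_1\supseteq V_2\supseteq\cdots$, and label each element of $V_s\setminus V_{s+1}$ as a success or a failure. The map $\pi_s$ permutes $V_s$ and fixes all other elements. A run stops at step $s$ if $z_{s+1}\notin V_{s+1}$, and the label of $z_{s+1}$ is its status. After the last step at which a run can stop, we take $\pi_s$ to be the identity. The number of starting points in $V_1$ with a given length and status does not depend on $\pi=(\pi_s)$.

We use adversary arguments \cite{Amb02}, with a separate account of the query weight spent on each step, as in \cite{BY23}. Interrupt a superposed strategy after a fixed number of step queries, counting those made by its ordinary runs. Defer its measurements, keep the records of its ordinary runs, and let it make null queries once it has ended. Let $\Psi^\pi$ be its final state. Let $\alpha^\pi_{i,s,z}$ be the norm of the part of the state whose $i$-th query is $(s,z)$. The \emph{weight} of step $s$ is $w^\pi_s=\sum_{i,z}(\alpha^\pi_{i,s,z})^2$. The sum $\sum_sw^\pi_s$ is at most the expected cost.

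\begin{lemma}[adapted from \cite{Amb02}]\label{lem:hybrid}
If $\pi$ and $\pi'$ differ only in the values of $\pi_s$ on a set $Z$, then
\[
\|\Psi^\pi-\Psi^{\pi'}\|^2\le4\sum_i\sum_{z\in Z}\alpha^\pi_{i,s,z}\,\alpha^{\pi'}_{i,s,z}\,.
\]
\end{lemma}
\begin{proof}
The inner product of the two states starts at $1$. Only queries change it, and the $i$-th query changes it by at most $2\sum_{z\in Z}\alpha^\pi_{i,s,z}\alpha^{\pi'}_{i,s,z}$.
\end{proof}

\subsection{Lower bound for every distribution}\label{sec:lbknown}

\begin{theorem}\label{th:lower}
For every distribution $p$, there is a finite family of algorithms, all with distribution $p$ and the same public data, on which every superposed strategy has average expected cost at least $\lambda^\star_p/80$. Consequently, every quantum restart strategy has average expected cost at least $\lambda^\star_p/160$ on this family.
\end{theorem}
\begin{proof}
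First suppose that all probabilities in $p$ are multiples of $1/N$. Take a permutation machine with $|V_s|=NS(s)$, uniform seeds in $V_1$, and labels that give distribution $p$. Draw $\pi$ uniformly, and let $w_s=\E\,w^\pi_s$.

Let $g_t=G(t)-G(t-1)$. Let $u_t$ be the probability that the interrupted strategy ends with a successful run of length $t$. Sums over $t$ below are restricted to $g_t>0$. Set $\sigma_s=\sum_{t\ge s}u_t^2/g_t$.

\emph{Step 1: a bound for each step.} We show that
\begin{equation}\label{eq:layer}
w_s\ge\tfrac1{18}\sqrt{S(s)\,\sigma_s}\,.
\end{equation}
Assume that $\sigma_s>0$, let $n=|V_s|$, and drop the index $s$ from $\alpha$. For $z\in V_s$, let $H(\pi,z)=u_t/g_t$ if the run that is at $z$ before step $s$ succeeds at time $t$. If that run does not succeed, let $H(\pi,z)=0$. For every $\pi$,
\[
\frac1n\sum_zH(\pi,z)^2=\frac{\sigma_s}{S(s)}=:\eta^2\,.
\]
Let $P_z$ project onto the event that the strategy has ended and that its successful run was at $z$ before step $s$. Then
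\[
\sigma_s=\E\sum_zH(\pi,z)\,\|P_z\Psi^\pi\|^2\,,\qquad\E\sum_z\|P_z\Psi^\pi\|^2\le w_s\,,
\]
where the inequality holds because that run queries step $s$.

For $z,z'\in V_s$, let $\pi'$ be obtained from $\pi$ by exchanging $\pi_s(z)$ and $\pi_s(z')$. Then $\pi'$ is uniform and $H(\pi,z)=H(\pi',z')$. We use $\|P_z\Psi^\pi\|^2\le2\|P_z\Psi^{\pi'}\|^2+2\|\Psi^\pi-\Psi^{\pi'}\|^2$, apply Lemma~\ref{lem:hybrid}, and average over $z'$:
\begin{align*}
\sigma_s\ \le\ &\frac2n\sum_{z,z'}\E\Big[H(\pi',z')\,\|P_z\Psi^{\pi'}\|^2\Big]\\
&+\frac8n\sum_{i,z,z'}\E\Big[\alpha^\pi_{i,z}\cdot H(\pi',z')\,\alpha^{\pi'}_{i,z}\Big]
+\frac8n\sum_{i,z,z'}\E\Big[H(\pi,z)\,\alpha^\pi_{i,z'}\cdot\alpha^{\pi'}_{i,z'}\Big]\,.
\end{align*}
The first term is at most $2\eta w_s$, since the average of $H$ is at most $\eta$. Apply the Cauchy--Schwarz inequality to each of the other two terms, splitting at the dot. Each factor depends on only one of $\pi$ and $\pi'$, and $H$ and $\alpha$ carry different summation indices. So each term is at most $8\sqrt{w_s}\sqrt{\eta^2w_s}$. Thus $\sigma_s\le18\eta w_s$, which is \eqref{eq:layer}.

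\emph{Step 2: a Hardy-type inequality.} For $k\ge0$, let $I_k=\{t:2^k\le\Lambda(t)<2^{k+1}\}$. When $I_k$ is not empty, let $s_k=\min I_k$. Since $G(t)\le(\Lambda(t)/\lambda^\star_p)^2$ for all $t$,
\[
\sum_{t\in I_k}u_t\le\Big(\sum_{t\in I_k}g_t\Big)^{1/2}\sqrt{\sigma_{s_k}}\le\frac{2^{k+1}}{\lambda^\star_p}\sqrt{\sigma_{s_k}}\,.
\]
Define $\varphi(v)=\sqrt{\sigma_s}$ for $\Lambda(s-1)<v\le\Lambda(s)$. This function is nonincreasing, so it is at least $\sqrt{\sigma_{s_k}}$ on $(2^{k-1},2^k]$. These intervals are disjoint, and therefore
\[
\sum_tu_t\le\frac4{\lambda^\star_p}\int\varphi=\frac4{\lambda^\star_p}\sum_s\sqrt{S(s)\,\sigma_s}\le\frac{72}{\lambda^\star_p}\sum_sw_s\,.
\]
If the expected cost is finite, then $\sum_tu_t\to1$ as the interruption is postponed. Hence the average expected cost is at least $\lambda^\star_p/72$.

\emph{Step 3: arbitrary distributions.} Round each probability in $p$ down to a multiple of $1/N$. The lost mass $\delta_N$ tends to $0$ by dominated convergence. Let $p_N$ be obtained by assigning this mass to success at time $1$. In the permutation machine for $p_N$, call the corresponding $N\delta_N$ elements of $V_1\setminus V_2$ \emph{exceptional}.

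Add to the seed a second coordinate, which no step modifies: a length and a status, drawn from the normalized lost mass. Runs that enter an exceptional element stop as this coordinate prescribes, and the other runs ignore it. The resulting algorithms have distribution exactly $p$. A strategy for them can be simulated on the machines for $p_N$ at no greater cost. So its cost is at least $\lambda^\star_{p_N}/72$.

Finally, $S_N(s)\to S(s)$ for each $s$, and $G_N\le G+\delta_N$. Any sequence of cutoffs $t_N$ has a subsequence that tends to some $t\le\infty$. Along it, Fatou's lemma gives $\liminf\lambda_{p_N}(t_N)\ge\lambda_p(t)\ge\lambda^\star_p$. Hence $\lambda^\star_{p_N}\ge0.9\,\lambda^\star_p$ for some $N$.
\end{proof}

Theorems~\ref{th:fixed} and~\ref{th:lower} show that the optimal cost is $\Theta(\lambda^\star_p)$ for every $p$, in both models. The proof also shows that the two corollaries are tight. Suppose that all successes occur at the last step, with probability $q$. Then \eqref{eq:layer} says that step $s$ must be used at least $\frac1{18}\sqrt{S(s)/q}$ times in expectation, including once in the final run. This matches Corollary~\ref{cor:vtaa} for each $s$.

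For Corollary~\ref{cor:search}, take any list of times, let a slowest item be the only marked one, and use $N=n$. Then $\lambda^\star_p=\lambda_p(\infty)$. Finding and checking that item costs $\Omega(\sum_it_i/\sqrt i)$, even for a superposed strategy that knows the sorted list.

\subsection{Lower bounds for universal strategies}\label{sec:lbuniversal}

\begin{theorem}\label{th:lbuniversal}
Let $b\ge1$ be an integer and $\lambda=2^b$. Suppose that a strategy, given only the public data, has expected cost at most $M$ on all algorithms with $\lambda^\star_p=\lambda$.
\begin{enumerate}
\item If it is a quantum restart strategy, then $M\ge\lambda\log\lambda/128$.
\item If it is a superposed strategy, then $M\ge\lambda\sqrt{\log\lambda}/86$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=4^b$. For $1\le k\le b$, let $p_k$ be the distribution under which a run succeeds at time $2^k$ with probability $q_k=4^k/N$, and otherwise never stops. Then $\lambda^\star_{p_k}=\lambda$. Interrupt the strategy before its cost exceeds $4M$. By Markov's inequality, it still succeeds with probability at least $3/4$ under each $p_k$.

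\emph{Part 1.} Use $N$ uniform seeds. Call an action \emph{$k$-long} if it is a call with cutoff at least $2^k$, or an ordinary run that executes step $2^k$. On an algorithm that never stops, the numbers $N_k$ of $k$-long actions satisfy $\sum_k2^kN_k\le8M$. Fix $k$ with $\E N_k\le8M/(b2^k)$, and let $n=\lfloor32M/(b2^k)\rfloor$. Then $\Prob(N_k>n)\le1/4$.

Now let the seeds in a set $Z$ succeed at time $2^k$, and let the others never stop. A $k$-long action is one membership query to $Z$, and no other action depends on $Z$. Simulate the strategy, and accept if it succeeds or attempts an $(n+1)$-th $k$-long action. This test makes at most $n$ queries. It accepts with probability at most $1/4$ if $Z=\emptyset$, and at least $3/4$ if $|Z|=4^k$.

By the hybrid bound of \cite{BBBV97}, $n$ queries distinguish the empty set from a uniformly random set of density $q_k$ with advantage at most $2n\sqrt{q_k}$. Thus $n\ge2^{b-k}/4$, and $M\ge b2^b/128$.

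\emph{Part 2.} Take permutation machines with $V_1=X\sqcup Y$, where $|X|=N$ and $|Y|=N+\sum_{k=1}^b4^k$. The seed is uniform in $X$. The set $V_s\setminus V_{s+1}$ consists of $4^k$ successes if $s=2^k$ with $1\le k\le b$, and is empty otherwise. So $4^k$ starting points succeed at time $2^k$, and $2N$ never stop.

Let $\cM_\infty$ be the set of machines in which no seed succeeds. Let $\cM_k$ be the set of those in which $4^k$ seeds succeed at time $2^k$ and no other seed succeeds. Machines in $\cM_k$ have distribution $p_k$. Let $w_s^\infty$ and $w_s^k$ be the average weights of step $s$ over these two sets.

Fix $k$ and $s\le2^k$. Draw $\pi\in\cM_\infty$ uniformly. Match the $4^k$ points of $Y$ that succeed at time $2^k$ to distinct, uniformly random points of $X$. For each matched pair, exchange the values of $\pi_s$ at the two configurations that the pair occupies before step $s$. The result $\pi'$ lies in $\cM_k$.

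Conversely, take any $\pi'\in\cM_k$, and match its successful seeds to distinct points among the $N+4^k$ points of $Y$ that never stop. The same exchanges give back an element of $\cM_\infty$. These two operations are inverse to each other. Hence $\pi'$ is uniform in $\cM_k$, and the matching is uniform given $\pi'$.

The machines $\pi$ and $\pi'$ differ on $Z_X\cup Z_Y$, where $Z_X$ and $Z_Y$ are the configurations of the matched points of $X$ and of $Y$. For every $z$, we have $\Prob(z\in Z_X\mid\pi)\le q_k$ and $\Prob(z\in Z_Y\mid\pi')\le q_k$. The strategy never succeeds on $\pi$. So Lemma~\ref{lem:hybrid}, followed by the Cauchy--Schwarz inequality on each of $Z_X$ and $Z_Y$, gives
\[
\frac34\le\E\,\|\Psi^\pi-\Psi^{\pi'}\|^2\le8\sqrt{q_k\,w^\infty_s\,w^k_s}\,.
\]
Sum this over $2^{k-1}<s\le2^k$, apply the Cauchy--Schwarz inequality again, and use $\sum_sw^k_s\le4M$. We obtain
\[
\sum_{2^{k-1}<s\le2^k}w^\infty_s\ \ge\ \frac1{4M}\Big(\frac{3\lambda}{64}\Big)^2.
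\]
These $b$ ranges of $s$ are disjoint and $\sum_sw^\infty_s\le4M$. Therefore $M\ge3\lambda\sqrt b/256$.
\end{proof}

Both bounds of Theorem~\ref{th:universal} are thus optimal, already for algorithms that never fail.

\section{Conclusion}

The optimal quantum cost of a black-box Las Vegas algorithm is obtained, up to constants, by replacing every probability in the classical formula with its square root. Classical cutoffs are enough to reach it, and the only knowledge required is one good cutoff. Superposing steps gains no more than a constant when the distribution is known, but it reduces the price of universality from $\log\lambda^\star$ to $\sqrt{\log\lambda^\star}$.

Two questions remain open. The unitaries between the queries of Theorem~\ref{th:nested} are defined through their kernels, and a gate-efficient implementation would be needed in practice. It would also be interesting to find the finer, distribution-dependent overheads of universal quantum strategies, in the manner of \cite{Sca23}.

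\end{document}
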